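# Trading variables for quantifier depth in finite-variable logics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suppose that two $n$-element structures are distinguishable in $\mathrm C^k$, the $k$-variable logic with counting quantifiers. We study the quantifier depth needed to distinguish them when $\ell\ge k$ variables are available. For every odd $k\ge3$ and all $3k\le\ell\le\sqrt n$, we prove that the worst case is $\ell(n/\ell)^{(k-1)/2}$ up to polylogarithmic factors. For every $k\ge3$ and all $3k\le\ell\le n$, the same expression is correct up to a further factor of at most $\ell$. In particular, linearly many variables always bring the depth down to $O(n^2\log^2n)$, whatever $k$ is. The upper bounds also bound the number of rounds of the Weisfeiler–Leman algorithm.

We also construct colored graphs that are distinguishable in existential two-variable logic but require quantifier depth $\Omega(n/\log^6n)$ with any number of variables, even with counting.

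## 1 Introduction

Let $G$ and $H$ be finite structures over one relational vocabulary. We write $\mathrm{FO}^k$ for first-order logic with $k$ variables, and $\mathrm C^k$ for its extension by the quantifiers $\exists^{\ge i}$. Let $D^\ell_\#(G,H)$ be the least quantifier depth of a $\mathrm C^\ell$ sentence that is true on $G$ and false on $H$. For $\ell\ge k$, define the *trade-off function*
$$D^{k,\ell}(n)=\max D^\ell_\#(G,H),$$
where the maximum is over all pairs of $n$-element structures distinguishable in $\mathrm C^k$.

On graphs, $D^\ell_\#$ is the number of rounds in which the $(\ell-1)$-dimensional Weisfeiler–Leman algorithm tells $G$ from $H$, up to an additive $\ell$ [5]. The trade-off function therefore measures how far a higher dimension can speed this algorithm up. For $\ell=k\ge4$, the worst case over graphs is now known to be $\Theta(n^{k-2})$ [6, 7]. For $\ell=n$, depth $n$ is enough.

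Berkholz, Krebs, and Verbitsky [2] asked whether extra variables reduce the depth. They pointed to Immerman's $\mathrm{FO}^3$-distinguishable digraphs [15], which need depth about $2^{\sqrt{\log n}}$ in full first-order logic. Berkholz and Nordström [3] proved a lower bound of $n^{\Omega(k/\log k)}$. Grohe, Lichter, and Neuen [10] improved it to $n^{\varepsilon k}$, for an unspecified $\varepsilon>0$, large $k$, and $\ell=O(n^{1/8})$. They also showed that $\lceil3k/2\rceil$ variables allow depth $O(n^{\lfloor(k+1)/2\rfloor}\log n)$. For graphs, de Rezende et al. [19] proved lower bounds that tolerate up to about $2k$ variables. These results leave open both the correct exponent and its dependence on $\ell$. We know of no earlier upper bound that continues to improve as $\ell$ grows.

Our main result is that, for odd $k\ge3$ and $3k\le\ell\le\sqrt n$,
$$D^{k,\ell}(n)=\ell\left(\frac n\ell\right)^{(k-1)/2}(\log n)^{\pm O(1)}.\tag{1}$$
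Thus $n^\delta$ variables, where $0<\delta\le1/2$, give depth $n^{\delta+(1-\delta)(k-1)/2+o(1)}$ in the worst case. Figure 1 lists all our bounds.

| Logic | Variables | Bound for $D^{k,\ell}(n)$ | |
|---|---|---|---|
| $k=2$ | any $\ell\ge2$ | $\Omega(n/\log^6n)$ | Theorem 3.1 |
| $k\ge3$ | $k\le\ell\le n$ | $\Omega\big(\ell(n/\ell)^{(k-1)/2}/\log^{k+4}n\big)$ | Theorem 4.1 |
| $k\ge3$ | $3k\le\ell\le n$ | $O\big(\ell^2(n/\ell)^{(k-1)/2}\log^2n\big)$ | Theorem 5.1 |
| odd $k\ge3$ | $3k\le\ell\le n$ | $O\big(\ell(1+\ell^2/n)(n/\ell)^{(k-1)/2}\log^2n\big)$ | Theorem 5.2 |

*Figure 1: Results about the trade-off function.*

The upper bounds hold for all relational structures, including graphs. They show that no lower bound of the form $n^{\Omega(k)}$ can survive $n^{1-o(1)}$ variables. The lower bounds hold for pairs that are already distinguishable in existential $\mathrm{FO}^k$, so they also apply without counting. As in [3, 10], the structures in Theorem 4.1 have relations of arity up to $k$. For even $k$, and for $\ell>\sqrt n$, a gap of at most $\ell$ times a polylogarithmic factor remains.

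The expression in (1) is the one in the *hypergraph Moore bound*. It is the number of edges at which a $(k-1)$-uniform hypergraph is forced to contain about $\ell$ edges covering every vertex an even number of times. This was proved up to logarithms in [11, 14] and sharply in [1, 21]. Our upper bounds are an analogue for arbitrary definable tensors, where there is no underlying hypergraph or linear system.

Several ingredients come from earlier work. Flattening definable relations into matrices and following a chain of matrix algebras is the method of [10, 17]. Letting a small matrix act at all positions of a long tuple is the idea behind Kikuchi matrices [11, 22]. The thresholds and the pairing in Section 5.3 are modeled on [11, 14]. We measure progress by von Neumann entropy, which was used for locally decodable codes in [16]. Our lower bound uses hardness condensation [3, 20] and an expansion argument in the style of [9].

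## 2 Preliminaries

### 2.1 Notation

The number $k$ is fixed, and $d=k-1$. Implicit constants depend only on $k$. Logarithms are binary, $[n]=\{1,\dots,n\}$, and $n$ is assumed to be sufficiently large.

### 2.2 The pebble games

In the *existential $k$-pebble game*, Spoiler repeatedly places one of $k$ pebbles on an element of $G$, and Duplicator places its partner in $H$.

In a round of the *bijective $\ell$-pebble game*, Spoiler lifts one of $\ell$ pairs of pebbles. Duplicator then names a bijection $f$ between the universes, and Spoiler places the pair on $u$ and $f(u)$ for an element $u$ of his choice.

In both games Spoiler wins as soon as the pebbled pairs fail to form a partial isomorphism.

**Lemma 2.1** (see [2, 12]). *If Spoiler wins the existential $k$-pebble game, then an existential $\mathrm{FO}^k$ sentence distinguishes $G$ from $H$. If Duplicator survives $R$ rounds of the bijective $\ell$-pebble game, then $D^\ell_\#(G,H)>R$.*

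### 2.3 A hard parity circuit

A *parity circuit* is a directed acyclic graph with a designated output node. Its *equations*, over $\mathbb F_2$, are
$$y_v=\sum_{u\to v}y_u\quad\text{for every node }v,\qquad y_{\rm out}=1.$$
They are contradictory, because the sources, and hence all nodes, must have value 0.

An *adversary* is a deterministic strategy for answering adaptive queries about the values of nodes. Repeated queries get the same answer and are not counted. The adversary *survives* as long as every equation whose nodes have all been queried is satisfied.

**Lemma 2.2.** *For every sufficiently large $M$ there is a parity circuit with at most $M$ nodes, and with in-degree and out-degree at most 2, for which some adversary survives $\Omega(M/\log^6M)$ queries.*

This is a parity counterpart of the graphs of high pebbling number in [18]. The use of edges at all scales and of dense intervals goes back to Erdős, Graham, and Szemerédi [8].

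**Proof.** We first allow large degrees. Let $m=2^J$, $a=J+5$, and $\lambda=4a(J+1)$. The nodes are $1,\dots,2m$. The first $m$ are sources, the others are *gates*, and $2m$ is the output.

For each *scale* $j=0,\dots,J$, a gate $g$ has $4a$ *slots*. Each of them points to an independent uniformly random node of the *window*
$$W_j(g)=\{g-2^j,\dots,g-1\}.$$
The predecessors of $g$ are the nodes to which its $\lambda$ slots point. Let $N(g)$ consist of $g$ and its predecessors, and put $N(X)=\bigcup_{g\in X}N(g)$.

A window, and each of its slots, is *sparse for* a set $F$ if at most a $1/\lambda$ fraction of the window lies in $F$. Let $\mathrm{hit}(g,F)$ count the slots of $g$ that are sparse for $F$ and point into $F$. For a source this number is 0.

*Claim A.* The slots can be chosen so that every sequence of distinct nodes $g_1,\dots,g_s$ satisfies
$$\sum_{i=1}^s\mathrm{hit}\big(g_i,N(\{g_1,\dots,g_{i-1}\})\big)\le as.$$

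*Proof of Claim A.* Fix a sequence, denote the sum by $Z$, and expose the slots in the order of the sequence. Each slot contributes with conditional probability at most $1/\lambda$. Hence $\mathbb E\,2^Z\le(1+1/\lambda)^{\lambda s}\le e^s$. The probability that some sequence fails is at most $\sum_{s\ge1}(2m\cdot e\cdot2^{-a})^s=\sum_{s\ge1}(e/16)^s<1$. ◁

Fix such a circuit. We show how to answer $q=\lfloor m/(20\lambda^2)\rfloor$ queries.

For a set $F$, let $U(F)$ be the union of all integer intervals $I$ with $|F\cap I|\ge|I|/(2\lambda)$. A minimal subfamily with the same union covers each point at most twice, so $|U(F)|\le4\lambda|F|$.

The adversary keeps a set $X$ of *settled* nodes and permanent values on $N(X)\cup\{2m\}$. Initially $X$ is empty and node $2m$ has value 1. She maintains three conditions.

1. The equation $y_v=\sum_{u\to v}y_u$ holds for every $v\in X$.
2. $\mathrm{hit}(g,N(X))<2a$ for all $g\notin X$.
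3. If a node $u$ has value 1, then $\{u,\dots,2m-1\}\subseteq U(N(X))$.

When an unsettled node is queried, she adds it to $X$. She then adds nodes that violate Condition 2, one at a time, until none remains. Call the resulting set $X'$, and put $F'=N(X')$.

Apply Claim A to all nodes added so far, in their order of insertion. It gives $2a(|X'|-q)\le a|X'|$, so $|X'|\le2q$. Therefore
$$|F'|\le2q(\lambda+1)<\frac m{4\lambda},\qquad |U(F')|<m.\tag{2}$$
Call a window or a slot *live* if it is sparse for $F'$. It is then sparse for every subset of $F'$.

*Claim B.* The set $X'\setminus X$ can be ordered so that each of its nodes has at most $2a$ live slots pointing into $N(\{\text{earlier nodes of }X'\setminus X\})$.

*Proof of Claim B.* Take a nonempty $Z\subseteq X'\setminus X$, and apply Claim A to an ordering of $Z$ and to its reverse. A live slot of $g$ pointing into $N(Z\setminus\{g\})$ is counted in at least one of the two sums. Hence some $g\in Z$ has at most $2a$ such slots. Put this node last and repeat with the rest. ◁

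The adversary treats the new nodes in this order. A source without a value receives 0. Consider a gate $g$. By Claim B and Condition 2 for the old set $X$, fewer than $4a$ of its live slots point to nodes that already have values.

The window $W_J(g)$ is live by (2). The window $W_0(g)=\{g-1\}\subseteq F'$ is not. Let $j\ge1$ be least such that $W_j(g)$ is live. One of its $4a$ slots points to a node $u$ without a value. The adversary gives 0 to all other valueless nodes of $N(g)$, and chooses the value of $u$ so as to satisfy the equation of $g$.

If $u$ receives 1, then some other node of $N(g)$ has value 1. By Condition 3, $\{g,\dots,2m-1\}\subseteq U(F')$. Since $W_{j-1}(g)$ is not live, we also have $W_j(g)\subseteq U(F')$. Thus Condition 3 is preserved. Together with (2), it shows that no source ever receives 1. This establishes Condition 1 for $X'$.

It remains to reduce the degrees. Distribute each node's value along a path of copy nodes, and sum each gate's inputs along a path of partial sums. The new circuit has $O(m\lambda)$ nodes and degrees at most 2. A query to $g$, to a copy of $g$, or to a partial sum for $g$ is answered by settling $g$ and using the values on $N(g)$. This violates no equation. Since $\lambda=\Theta(\log^2m)$, we can take $m=\Theta(M/\log^2M)$, which gives $q=\Omega(M/\log^6M)$. ∎

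## 3 A lower bound for $\mathrm{FO}^2$ over colored graphs

Any two non-isomorphic $n$-vertex graphs can be distinguished with depth $n$. Distinguishability with two variables does not allow much better.

**Theorem 3.1.** *There are colored graphs $G$ and $H$ on $n$ vertices that are distinguishable in existential $\mathrm{FO}^2$ and satisfy $D^\ell_\#(G,H)=\Omega(n/\log^6n)$ for all $\ell\ge2$, with a constant independent of $\ell$.*

**Proof.** We encode the circuit of Lemma 2.2, with $M=\lfloor n/7\rfloor$, by the gadgets of [5]. In $H$, every node $v$ has a color class $\{v\}\times\mathbb F_2$. Every equation has a color class consisting of its at most four satisfying assignments. An assignment is adjacent to $(v,z)$ if it gives $v$ the value $z$. The graph $G$ is the same, except that $y_{\rm out}=1$ is replaced by $y_{\rm out}=0$. We pad both graphs with isolated vertices of a new color.

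Spoiler uses only zero assignments and vertices $(v,0)$ in $G$. By way of the output equation, he forces the pair $({\rm out},0)\mapsto({\rm out},1)$. From a pair $(v,0)\mapsto(v,1)$, he pebbles the zero assignment of the equation of $v$. Duplicator's answer must give the value 1 to $v$, and hence to a predecessor $u$. Spoiler then moves his first pebble to $(u,0)$. He wins on reaching a source.

In the bijective game, Duplicator translates each color class by the answers that the adversary would give next for the at most three nodes involved. She actually makes these queries only for the class that Spoiler chooses. The pebbled pairs form a partial isomorphism as long as the adversary survives. ∎

## 4 A lower bound for $\mathrm{FO}^k$

**Theorem 4.1.** *Let $k\ge3$ and $k\le\ell\le n$. There are $n$-element structures $G$ and $H$ of arity at most $k$ that are distinguishable in existential $\mathrm{FO}^k$ and satisfy*
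$$D^\ell_\#(G,H)=\Omega\big(\ell(n/\ell)^{(k-1)/2}/\log^{k+4}n\big).$$

**Proof.** We represent every node of a large circuit by a $d$-tuple of elements. Put
$$c=8d+1,\qquad n_0=\lfloor n/(d2^c)\rfloor,\qquad L=\lceil4c\ell\log n\rceil.$$
Let $M$ be the largest integer with
$$(2d+1)M\le2^{-d-5}L(n_0/L)^{d/2}.\tag{3}$$
Take the circuit of Lemma 2.2 and replace each arc $e=(u,v)$ by a path $u\to e_1\to\dots\to e_d\to v$. The new circuit has at most $(2d+1)M$ nodes. Its adversary answers a query to $e_i$ by asking for $u$, and so still survives $\Omega(M/\log^6M)$ queries.

Give each original node $v$ an independent uniformly random *address* $\alpha(v)\in[n_0]^d$. The address of $e_i$ takes its first $i$ coordinates from $\alpha(v)$ and the others from $\alpha(u)$.

Every node depends on at most two original addresses, and every original address affects at most $4d+1$ nodes. Hence there is a coloring $\kappa$ of the nodes with $c$ colors, fixed before the addresses are drawn, in which nodes of equal color have independent uniform addresses.

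A *cell* is a pair $(j,a)\in[d]\times[n_0]$. It carries $c$ variables $x_{j,a,1},\dots,x_{j,a,c}$ over $\mathbb F_2$. We regard an address as a set of $d$ cells, and substitute
$$y_w=\sum_{j=1}^d x_{j,\alpha_j(w),\kappa(w)}$$
into the equations. The equation of $e_i$ involves two addresses that differ in at most one cell. Every other equation involves a single address. Thus each equation involves at most $k$ cells.

For a set $Y$ of nodes, let $y_Y=\sum_{w\in Y}y_w$, regarded as a linear form in the $x$-variables.

*Claim C.* The addresses can be chosen so that $y_Y$ contains at least $|Y|/\log n$ variables whenever $|Y|\le L$.

*Proof of Claim C.* Different colors use different variables, so it suffices to consider a monochromatic set $Y$ of size $s\le L$. Let $\varepsilon=1/\log n$. Expose the $ds$ cells of its addresses one at a time. Each repeats an earlier cell with conditional probability at most $s/n_0$.

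If there are $z$ repeats, then at least $ds-2z$ cells occur exactly once. Failure therefore requires $z>(d-\varepsilon)s/2$. Since $n^{\varepsilon/2}<2$, its probability is at most
$$2^{ds}(s/n_0)^{(d-\varepsilon)s/2}\le\big(2^{d+1}(s/n_0)^{d/2}\big)^s.$$
For $s>n_0$ this bound is trivial.

The function $s(n_0/s)^{d/2}$ is non-increasing, since $d\ge2$. By (3), there are at most $\big(e\,2^{-d-5}(n_0/s)^{d/2}\big)^s$ sets of size $s$. The total failure probability is at most $\sum_{s\ge1}(e/16)^s<1$. ◁

Fix such addresses. The elements of $G$ and $H$ are the pairs $(\sigma,z)$, where $\sigma$ is a cell and $z\in\mathbb F_2^c$, together with padding elements that bring the total to $n$. Each cell is marked by its own unary relation.

An equation involving the cells $\sigma_1,\dots,\sigma_j$ gives a $j$-ary relation. In $H$ it contains the tuples $((\sigma_1,z_1),\dots,(\sigma_j,z_j))$ that satisfy the equation. In $G$ it contains those that satisfy its homogeneous version.

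*Spoiler's strategy.* Spoiler pebbles only elements $(\sigma,0)$ of $G$. Duplicator's answers assign values to the variables of the pebbled cells. They must satisfy every equation whose cells are all pebbled.

Spoiler first covers the address of the output, where Duplicator must make $y_{\rm out}=1$. Suppose that he covers the address of a node $w$ with $y_w=1$. Using at most one more pebble, he covers all cells of the equation of $w$. Some predecessor $u$ must then have $y_u=1$, and he keeps only the $d$ pebbles on its address. Eventually he reaches a source and wins.

*Duplicator's strategy.* For a set $S$ of at most $2\ell$ cells, define
$$\mathcal Y(S)=\{Y:\ |Y|\le L,\ y_Y\text{ uses only variables of }S\},\qquad \mathrm{cl}(S)=\bigcup_{Y\in\mathcal Y(S)}Y.$$
By Claim C, each $Y\in\mathcal Y(S)$ has size at most $c|S|\log n\le L/2$. Hence $\mathcal Y(S)$ is a vector space under symmetric difference, and the map $Y\mapsto y_Y$ is injective on it. A uniformly random member of this space contains each node of $\mathrm{cl}(S)$ with probability $1/2$. Therefore
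$$|\mathrm{cl}(S)|\le2c|S|\log n.\tag{4}$$

Let $S$ be the set of currently pebbled cells. Duplicator keeps an assignment $\xi$ to their variables, and all pebbled pairs have the form $(\sigma,z)\mapsto(\sigma,z+\xi_\sigma)$. She ensures that all nodes of $\mathrm{cl}(S)$ have been queried and that
$$y_Y(\xi)=\sum_{w\in Y}\beta(w)\qquad\text{for all }Y\in\mathcal Y(S),\tag{5}$$
where $\beta$ denotes the adversary's answers. Lifting a pebble preserves this.

Her bijection fixes the padding elements and translates each cell $\sigma\in S$ by $\xi_\sigma$. For each $\sigma\notin S$, she finds the answers that the adversary would give next on $\mathrm{cl}(S\cup\{\sigma\})$. The assignment $\xi$ defines a linear functional on the forms over $S$. The answers define one on the forms $y_Y$ with $Y\in\mathcal Y(S\cup\{\sigma\})$. The two domains intersect in $\{y_Y:Y\in\mathcal Y(S)\}$, where the functionals agree by (5). A common linear extension gives $\xi_\sigma$, by which she translates the cell $\sigma$. She actually makes only the queries for the cell that Spoiler chooses.

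Suppose that all cells of an equation are pebbled. Then $\{w\}\in\mathcal Y(S)$ for each of its nodes $w$, so $y_w(\xi)=\beta(w)$. As long as the adversary survives, $\xi$ satisfies the equation, and translation by $\xi$ preserves the corresponding relation.

To count the queries made in $R$ rounds, divide the play into epochs of $\ell$ rounds. Let $S_i$ contain all cells that carry a pebble at some time in epoch $i$. Then $|S_i|\le2\ell$ and $\sum_i|S_i|\le2R$. All queries of epoch $i$ lie in $\mathrm{cl}(S_i)$. By (4), there are at most $4cR\log n$ queries in total.

Thus Duplicator survives
$$\Omega(M/\log^7n)=\Omega\big(\ell(n/\ell)^{d/2}/\log^{d/2+6}n\big)$$
rounds. Finally, $d/2+6\le k+4$. ∎

## 5 Upper bounds for $D^{k,\ell}(n)$

**Theorem 5.1.** *If $k\ge3$ and $3k\le\ell\le n$, then*
$$D^{k,\ell}(n)=O\big(\ell^2(n/\ell)^{(k-1)/2}\log^2n\big).$$

**Theorem 5.2.** *If, in addition, $k$ is odd, then*
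$$D^{k,\ell}(n)=O\big(\ell(1+\ell^2/n)(n/\ell)^{(k-1)/2}\log^2n\big).$$

Theorems 4.1 and 5.2 together give (1).

For the rest of the section, fix $n$-element structures $G$ and $H$ distinguishable in $\mathrm C^k$, and put $D=D^\ell_\#(G,H)$. We build a random unitary matrix indexed by tuples of length $\Theta(\ell)$. Its entropy cannot exceed $O(\ell\log n)$. We show that newly definable relations keep increasing this entropy until $G$ and $H$ are distinguished.

### 5.1 Definable tensors

Identify both universes with $[n]$. A *$j$-tensor* is a pair of functions $[n]^j\to\mathbb C$, one for each structure. Operations on tensors are performed separately in the two components, except that inner products and full traces are summed over both.

A *$j$-matrix* is a $2j$-tensor viewed as a block-diagonal operator on two copies of $(\mathbb C^n)^{\otimes j}$. The $j$ factors are its *registers*. We write $\mathrm{tr}_I$ for the componentwise partial trace over a set $I$ of registers, and $\|\cdot\|_{\rm op}$ for the operator norm.

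For $j\le\ell$, a $j$-tensor *has depth $t$* if it takes equal values on any two $j$-tuples that satisfy the same $\mathrm C^\ell$ formulas of quantifier depth at most $t$. The tuples may come from either structure. Such tensors form a vector space spanned by real tensors, and this space grows with $t$. We use three rules.

- Pointwise operations, permuting arguments, and adding dummy arguments preserve depth. Atomic formulas have depth 0.
- Summing over one argument adds 1 to the depth. Indeed, each equivalence class of tuples is definable in $G$ and $H$ by one formula, and its extensions of a given tuple can be counted by one quantifier.
- If $3j\le\ell$, then a product of $q$ $j$-matrices of depth $t$ has depth $t+j\lceil\log q\rceil$. This follows by multiplying along a balanced tree.

A unital algebra of $j$-matrices has dimension at most $2n^{2j}$, so it is spanned by products of at most that many generators. Consequently:

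$(*)$ *For $j\le d$, every element of the unital algebra generated by the $j$-matrices of depth $t$ has depth $t+O(\log n)$.*

In particular, this applies to any function of a Hermitian $j$-matrix of depth $t$.

**Lemma 5.3.** *If $D>t+k$, then some $d$-tensor has depth $t+1$ but not depth $t$.*

**Proof.** Suppose not. We show by induction that the truth value of every $\mathrm C^k$ formula is a $k$-tensor of depth $t$. Atomic formulas and connectives are immediate. Applying a quantifier gives a tensor of depth $t+1$ in the remaining $d$ variables, and this has depth $t$ by assumption.

Now take a distinguishing sentence and sum over all $k$ arguments. The result is a 0-tensor of depth $t+k$ with different values in $G$ and $H$. Hence $D\le t+k$. ∎

### 5.2 Increasing the entropy

Put
$$r=\lfloor\ell/(3d)\rfloor,\qquad p=r/n.$$
A *large matrix* is a $dr$-matrix, with its registers divided into $d$ groups of size $r$. For $j\le d$, a *position* $\pi\in[r]^j$ selects one register from each of the first $j$ groups. If $b$ is a $j$-matrix, then $b^\pi$ is the large matrix acting as $b$ on those registers and as the identity on the others. It has the same depth as $b$.

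Let $\tau$ be the trace on large matrices, normalized by $\tau(1)=1$. They form a Hilbert space with inner product $\tau(X^*Y)$, in which unitary matrices are unit vectors.

Let $\mathbf U$ be a random unitary large matrix with finitely many values. It is *available at time $t$* if, for any two values $U$ and $W$, the matrix $U$ and all partial traces of $UW^*$ have depth $t$. The constant $\mathbf U=1$ is available at time 0.

Let $\rho(\mathbf U)$ be the expectation of the orthogonal projection onto the line spanned by $\mathbf U$ in this Hilbert space. Write $S(\rho)=-\mathrm{tr}(\rho\log\rho)$ and $S(\mathbf U)=S(\rho(\mathbf U))$. The space has dimension $2n^{2dr}$, so
$$0\le S(\mathbf U)\le1+2dr\log n.\tag{6}$$

We need Holevo's bound [13] in the following form. Let $\rho_0,\rho_1$ be positive semidefinite operators of trace 1, and let $Q$ be an orthogonal projection. Let $\xi$ be a uniform bit, and let $\zeta$ be a bit with $\Pr[\zeta=1\mid\xi]=\mathrm{tr}(Q\rho_\xi)$. Then their mutual information satisfies
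$$I(\xi;\zeta)\le S\Big(\frac{\rho_0+\rho_1}2\Big)-\frac{S(\rho_0)+S(\rho_1)}2.\tag{7}$$

**Lemma 5.4.** *Let $\mathbf U$ be available at time $t$, and let $j\le d$ and $t'\ge t$. Let $\mathcal B$ be a family of $n^{O(1)}$ Hermitian $j$-matrices of depth $t'$, each orthogonal to all $j$-matrices of depth $t$. Suppose that $a=\sum_{b\in\mathcal B}b^2$ is nonzero and satisfies*
$$\|\mathrm{tr}_I\,a\|_{\rm op}\le\Delta p^{-|I|}\qquad\text{for all }I\subseteq[j].\tag{8}$$
*Then some $\mathbf U'$ is available at time $t'+O(r\log n)$ and satisfies*
$$S(\mathbf U')\ge S(\mathbf U)+\Omega(p^j\,\mathrm{tr}(a)/\Delta).$$

**Proof.** List the matrices $b^\pi$, for all $b\in\mathcal B$ and all positions $\pi$, as $B_1,\dots,B_q$. Put
$$\mu=\sum_\alpha\tau(B_\alpha^2)=\frac{p^j\,\mathrm{tr}(a)}2,\qquad \varepsilon^2=\frac1{25\cdot2^d\Delta},\qquad C_\alpha=(1-\varepsilon^2B_\alpha^2)^{1/2}.$$
The square roots exist by (8) with $I=\emptyset$. For signs $\sigma_\alpha=\pm1$, define
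$$T=\sum_\alpha\sigma_\alpha B_\alpha,\qquad V=\prod_\alpha(C_\alpha+\mathrm i\,\varepsilon\sigma_\alpha B_\alpha).$$
Then $T$ is Hermitian and $V$ is unitary. By $(*)$ and the product rule, $V$ has depth $t'+O(r\log n)$.

*Claim D.* For some choice of signs, $T\ne0$ and $|\tau(TV)|^2\ge\gamma\,\tau(T^2)$, where $\gamma=\varepsilon^2\mu/4$.

*Proof of Claim D.* Let $B_\alpha=b^\pi$. Consider a position $\pi'$ that differs from $\pi$ exactly in the groups of $I$. Trace out the registers of $\pi'$ in these groups, on which $B_\alpha$ acts trivially. By (8),
$$\tau(B_\alpha^2\,a^{\pi'})\le n^{-|I|}\|\mathrm{tr}_I\,a\|_{\rm op}\,\tau(B_\alpha^2)\le\Delta r^{-|I|}\tau(B_\alpha^2).$$
There are at most $r^{|I|}$ such positions. Since $1-C_\beta\le\varepsilon^2B_\beta^2$, we get
$$\sum_\beta\tau\big(B_\alpha^2(1-C_\beta)\big)\le\varepsilon^2\,2^d\Delta\,\tau(B_\alpha^2)=\frac{\tau(B_\alpha^2)}{25}.\tag{9}$$

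If $0\le C\le1$ is an operator on any finite-dimensional Hilbert space, then convexity in an eigenbasis of $C$ gives
$$\|\psi-C\phi\|^2=\|(1-C)\psi+C(\psi-\phi)\|^2\le\langle\psi,(1-C)\psi\rangle+\|\psi-\phi\|^2.$$
Iterating this gives a form of the quantum union bound (compare [4]): applying several such operators $C$ in succession moves $\psi$ by squared distance at most $\sum_C\langle\psi,(1-C)\psi\rangle$.

Write $C_{<\alpha}$ and $C_{>\alpha}$ for the ordered products of the $C_\beta$ before and after $\alpha$. Apply the preceding bound to left and to right multiplication, with $\psi=B_\alpha$. By (9), both $C_{<\alpha}^*B_\alpha$ and $B_\alpha C_{>\alpha}$ lie within distance $\tau(B_\alpha^2)^{1/2}/5$ of $B_\alpha$. Hence
$$\mathrm{Re}\,\tau(B_\alpha C_{<\alpha}B_\alpha C_{>\alpha})\ge\Big(1-\frac25-\frac1{25}\Big)\tau(B_\alpha^2)\ge\frac{\tau(B_\alpha^2)}2.$$

For independent uniform signs,
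$$\mathbb E\,\tau(T^2)=\mu,\qquad \mathbb E\,\tau(TV)=\mathrm i\,\varepsilon\sum_\alpha\tau(B_\alpha C_{<\alpha}B_\alpha C_{>\alpha}).$$
Thus $\mathbb E|\tau(TV)|^2\ge\varepsilon^2\mu^2/4=\gamma\,\mathbb E\,\tau(T^2)$. Choices with $T=0$ contribute nothing to either side, and the claim follows. ◁

Fix these signs. Let $Q$ be the projection onto the orthogonal complement of all values of $\mathbf U$.

For values $U$ and $W$, the number $\tau(W^*b^\pi U)=\tau(b^\pi UW^*)$ is a multiple of $\mathrm{tr}(bZ)$, where $Z$ is a partial trace of $UW^*$. As $Z$ has depth $t$, this number is 0. Hence $TU$ lies in the range of $Q$.

The vector $TU$ has squared norm $\tau(T^2)$, and its inner product with $VU$ is $\tau(TV)$. By Claim D, the projection $Q(VU)$ has squared norm at least $\gamma$.

Put $\mathbf U'=V^\xi\mathbf U$, where $\xi$ is an independent uniform bit. Forming the required products and partial traces adds $O(r)$ to the depth, so $\mathbf U'$ is available in time.

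Apply (7) to $\rho_0=\rho(\mathbf U)$ and $\rho_1=\rho(V\mathbf U)$. These operators have equal entropy, because left multiplication by $V$ is unitary. The event $\zeta=1$ has probability at least $\gamma/2$ and implies $\xi=1$. Therefore
$$S(\mathbf U')-S(\mathbf U)\ge I(\xi;\zeta)\ge\gamma/2.\qquad∎$$

### 5.3 An arbitrary number of variables

For a real tensor $f$ and a set $A$ of its arguments, let $F$ be $f$ written as a matrix whose rows are indexed by the arguments in $A$. Put $\Gamma_A(f)=FF^{\mathsf T}$. This is a positive semidefinite $|A|$-matrix of trace $\|f\|^2$. An $|A|$-matrix acts on $d$-tensors through the arguments in $A$.

**Proof of Theorem 5.1.** For nonempty $A\subseteq[d]$, set
$$\theta_A=\max\{1,\ p^{|A|-d/2}\}.$$
We maintain a time $t$, a random unitary $\mathbf U$ available at time $t$, and a family $\mathcal S$ of real $d$-tensors of norm 1 and depth $t$. The matrices $M_A=\sum_{s\in\mathcal S}\Gamma_A(s)$ will satisfy
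$$\|M_A\|_{\rm op}\le2\theta_A.\tag{10}$$
Initially $t=0$, $\mathbf U=1$, and $\mathcal S$ is empty. Taking the trace of $M_{\{1\}}$ shows that at all times
$$|\mathcal S|\le4n\theta_{\{1\}}=4rp^{-d/2}.\tag{11}$$

We describe one step. Let $\Pi_A$ be the spectral projection of $M_A$ for the eigenvalues at least $\theta_A$. For $s\in\mathcal S$ and a $2(d-|A|)$-tensor $Z$ of depth $t$, define the $d$-tensor
$$(Z\star s)(v,x)=\sum_yZ(x,y)s(v,y).$$
Here $v$ fills the arguments in $A$, while $x$ and $y$ range over values of the other arguments. By $(*)$, there is $t'=t+O(\log n)$, with $t'\ge t$, such that all the tensors $\Pi_A(Z\star s)$ have depth $t'$.

If $D\le t'+k$, we stop. Otherwise Lemma 5.3 gives a real $d$-tensor $b$ of norm 1 and depth $t'+1$ that is orthogonal to all $d$-tensors of depth $t'$.

*Case 1: $\Pi_Ab=0$ for every $A$.* Add $b$ to $\mathcal S$ and advance the time to $t'+1$. The matrix $\Gamma_A(b)$ has norm at most 1. It is supported on the invariant subspace where $M_A$ has eigenvalues below $\theta_A$. Thus (10) is preserved.

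*Case 2: $\Pi_Ab\ne0$ for some $A$.* Put $f=\Pi_Ab/\|\Pi_Ab\|$ and $j=d-|A|$. For $s\in\mathcal S$, define the $2j$-tensor
$$c_s(x,y)=\sum_vf(v,x)s(v,y).$$
It has depth $t'+O(\log n)$. It is orthogonal to every $Z$ of depth $t$, because $\langle c_s,Z\rangle$ is a multiple of $\langle b,\Pi_A(Z\star s)\rangle=0$. Moreover,
$$\sum_s\|c_s\|^2=\langle f,M_Af\rangle\ge\theta_A.\tag{12}$$

*Claim E.* Let $K$ consist of some $x$-arguments and of the $y$-arguments indexed by $B\subseteq[d]\setminus A$. Then $\big\|\sum_s\Gamma_K(c_s)\big\|_{\rm op}\le2\theta_{A\cup B}$.

*Proof of Claim E.* Work in one of the two components. Write $x=(x_1,x_2)$ and $y=(y_1,y_2)$, where $x_1$ and $y_1$ are the arguments in $K$. For a real unit vector $\psi(x_1,y_1)$, put
$$\phi_{x_2}(v,y_1)=\sum_{x_1}f(v,x_1,x_2)\psi(x_1,y_1).$$
Expanding the definitions gives
$$\Big\langle\psi,\sum_s\Gamma_K(c_s)\psi\Big\rangle=\sum_{x_2}\langle\phi_{x_2},M_{A\cup B}\,\phi_{x_2}\rangle.$$
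By Cauchy–Schwarz, $\sum_{x_2}\|\phi_{x_2}\|^2\le\|f\|^2\le1$. Now apply (10). ◁

View $c_s$ as a $j$-matrix. Its rows are indexed by $\lceil j/2\rceil$ of the $x$-arguments and $\lfloor j/2\rfloor$ of the $y$-arguments, chosen in the same way for all $s$. Its columns are indexed by the rest.

Let $\mathcal B$ consist of the Hermitian matrices $c_s+c_s^{\mathsf T}$ and $\mathrm i(c_s-c_s^{\mathsf T})$. The sum of their squares is
$$a=2\sum_s(c_sc_s^{\mathsf T}+c_s^{\mathsf T}c_s).$$

For $I\subseteq[j]$, each of $\mathrm{tr}_I\sum_sc_sc_s^{\mathsf T}$ and $\mathrm{tr}_I\sum_sc_s^{\mathsf T}c_s$ is a matrix of the kind considered in Claim E, with $|B|\ge\lfloor j/2\rfloor-|I|$. Since $A$ is nonempty,
$$|A\cup B|+|I|\ge|A|+\Big\lfloor\frac{d-|A|}2\Big\rfloor\ge\frac d2.$$
Hence $\theta_{A\cup B}\le p^{-|I|}$, and (8) holds with $\Delta=8$.

By (12), we have $p^j\,\mathrm{tr}(a)\ge p^j\theta_A\ge p^{d/2}$. Lemma 5.4 therefore increases the entropy by $\Omega(p^{d/2})$, while the time advances by $O(r\log n)$. This completes the step.

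By (11), Case 1 occurs $O(rp^{-d/2})$ times. By (6), Case 2 occurs $O(rp^{-d/2}\log n)$ times. The process therefore stops, and $D=O(r^2p^{-d/2}\log^2n)$. Since $r=\Theta(\ell)$, the theorem follows. ∎

### 5.4 An odd number of variables

In the preceding proof, one new tensor could cost $O(r\log n)$ quantifiers. When $d$ is even, we can collect $r$ new tensors for the same cost. The next lemma combines them into one matrix. It refines the bound on chains of algebras in [17].

**Lemma 5.5.** *Let $\mathcal A_0\subsetneq\mathcal A_1\subsetneq\dots\subsetneq\mathcal A_r$ be algebras of complex matrices that contain the identity and are closed under adjoints. There is a Hermitian $b\in\mathcal A_r$, orthogonal to $\mathcal A_0$, such that $\|b\|_{\rm op}\le1$ and $\mathrm{tr}(b^2)\ge r/16$.*

**Proof.** Such an algebra $\mathcal A$ is isomorphic to a direct sum of full matrix algebras. Let $z(\mathcal A)$ be the number of summands, and let $\nu(\mathcal A)$ be the sum of their orders. The identity is a sum of $\nu(\mathcal A)$ mutually orthogonal minimal projections $f$ of $\mathcal A$, each satisfying $f\mathcal Af=\mathbb Cf$. Choose one of them from each summand as its *representative*.

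Suppose that $\mathcal A\subseteq\mathcal A'$. Each $f$ splits into $s_f$ minimal projections of $\mathcal A'$, and
$$\delta:=\sum_f(s_f-1)=\nu(\mathcal A')-\nu(\mathcal A).$$
The representatives generate $\mathcal A$ as a two-sided ideal. Hence every summand of $\mathcal A'$ contains a part of some representative, and $z(\mathcal A')\le z(\mathcal A)+\delta$.

If $\delta=0$ and $z(\mathcal A')=z(\mathcal A)$, then the summands correspond bijectively and have the same orders, so $\mathcal A'=\mathcal A$. It follows that each strict inclusion increases $2\nu-z$ by at least 1. From now on take $\mathcal A=\mathcal A_0$ and $\mathcal A'=\mathcal A_r$. Then
$$2\delta+z(\mathcal A)-z(\mathcal A')\ge r.$$

*Case 1: $\delta\ge r/4$.* For each $f$, let $e_f$ be the sum of its $\lfloor s_f/2\rfloor$ parts of smallest rank. Put $\alpha_f=\mathrm{tr}(e_f)/\mathrm{tr}(f)\le1/2$ and
$$b=\sum_f(e_f-\alpha_ff).$$
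Each term has trace 0 and is supported on $f$, so it is orthogonal to $\mathcal A$. Clearly $\|b\|_{\rm op}\le1$. Also,
$$\mathrm{tr}(b^2)=\sum_f(1-\alpha_f)\,\mathrm{tr}(e_f)\ge\sum_f\frac{s_f-1}4\ge\frac r{16}.$$

*Case 2: $\delta<r/4$.* At least $z(\mathcal A)-\delta$ representatives remain minimal in $\mathcal A'$. Among them we can form at least
$$\frac{z(\mathcal A)-\delta-z(\mathcal A')}2\ge\frac{r-3\delta}2>\frac r8$$
disjoint pairs $f,f'$ whose two members lie in the same summand of $\mathcal A'$.

For each pair choose $v\in\mathcal A'$ with $v^*v=f$ and $vv^*=f'$. Since $f\mathcal Af'=0$, both $v$ and $v^*$ are orthogonal to $\mathcal A$. Put $b=\sum(v+v^*)$. Then $b^2=\sum(f+f')$ is a projection of trace greater than $r/4$. ∎

**Proof of Theorem 5.2.** Write $d=2h$, so that $d$-tensors are $h$-matrices. Let $\mathcal C_t$ be the algebra generated by the $h$-matrices of depth $t$. It contains the identity and is closed under adjoints. By $(*)$, its elements have depth $t+s$ for some $s=O(\log n)$ independent of $t$. By Lemma 5.3,
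$$\mathcal C_t\subsetneq\mathcal C_{t+s+1}\qquad\text{whenever }D>t+s+k.$$

Suppose that $\mathbf U$ is available at time $t$ and that $D>t+r(s+1)+k$. Apply Lemma 5.5 to the algebras $\mathcal C_{t+i(s+1)}$, for $i=0,\dots,r$. We obtain a Hermitian $h$-matrix $b$ of depth $t+O(r\log n)$ that is orthogonal to all $h$-matrices of depth $t$. It satisfies $\|b\|_{\rm op}\le1$ and $\beta:=\mathrm{tr}(b^2)\ge r/16$.

Every partial trace of $b^2$ has operator norm at most $\beta$. Hence the family $\mathcal B=\{b\}$ satisfies (8) with $\Delta=\max\{1,\beta p\}$. By Lemma 5.4, we can advance the time by $O(r\log n)$ and increase the entropy by
$$\Omega\big(p^h\min\{r,1/p\}\big).$$

Start with $\mathbf U=1$ and repeat this as long as possible. By (6),
$$D=O\Big(\frac{r^2\log^2n}{p^h\min\{r,1/p\}}\Big)=O\big(r(1+r^2/n)(n/r)^h\log^2n\big).\qquad∎$$

## 6 Discussion and further questions

Does (1) hold for all $k\ge3$ and all $3k\le\ell\le n$? Theorem 4.1 supplies the lower bound throughout this range. For the upper bound, one would need to share the cost of Lemma 5.4 among $r$ new tensors without the restrictions of Section 5.4.

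Is Theorem 4.1 true for graphs? The optimal lower bound for $\ell=k$ does hold for graphs [6]. Our construction relies on a separate relation of arity up to $k$ for each equation.

Does the speed-up require counting? The proofs in Section 5 use sums and matrix products throughout. It remains possible that some pairs distinguishable in $\mathrm{FO}^k$ need much larger depth in $\mathrm{FO}^\ell$ than (1) suggests.
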